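\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\zt}{\zeta}
\newcommand{\zbar}{\overline{z}}
\newcommand{\tht}{\theta}
\newcommand{\Dsc}{\overline{D}}
\newcommand{\ud}{\overline{\mathbb{D}}}
\newcommand{\smoo}{\mathcal{C}}
\newcommand{\cplx}{\mathbb{C}}
\newcommand{\CC}{\mathbb{C}^2}
\newcommand{\srf}{\mathcal{S}}
\newcommand{\pt}{\mathfrak{p}}
\DeclareMathOperator{\er}{Re}
\DeclareMathOperator{\mi}{Im}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Sharp conditions for local polynomial convexity]{Sharp conditions for local polynomial convexity\\ at degenerate CR singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{CR singularity, Maslov-type index, polynomial approximation, polynomially convex}
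\subjclass[2020]{Primary 32E20; Secondary 30E10, 46J10}

\begin{abstract}
When is a real surface in $\CC$ locally polynomially convex at a CR singularity of order $k$? Bharali showed that this is so if a term $z^{k-M}\zbar^M$, $M>k/2$, dominates the other leading terms in the sense of a size condition and a derivative condition. We remove the derivative condition and find the optimal size condition for all $k$ and $M$. We also show that a smooth surface is locally polynomially convex at every isolated CR singularity of order $k$ and index $1-k$, parabolic or not. This extends theorems of Forstneri\v{c}--Stout and J\"oricke from order $2$ to all orders. When $k\geq4$, no other value of the index has this property. One of our tools is a description of the uniform algebra generated by $z$ and a continuous function $F$ under a sector condition, with no hypothesis on the level sets of $F$.
\end{abstract}
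\maketitle

\section{Introduction and statement of results}

Let $F$ be a continuous function on a closed disc $\Dsc\subset\cplx$, and let $[z,F]_{\Dsc}$ be the uniform closure of the polynomials in $z$ and $F$. This paper is about two related questions: when is $[z,F]_{\Dsc}=\smoo(\Dsc)$, and when is the graph of $F$ polynomially convex? Recall that a compact set $K\subset\cplx^n$ is {\bf polynomially convex} if it equals its hull
\[
\widehat K:=\{x:|p(x)|\leq\max\nolimits_K|p|\text{ for every holomorphic polynomial }p\}.
\]

Extending work of Wermer \cite{W64}, Bharali \cite[Theorem 1.1]{B06} proved that $[z,F]_{\Dsc}=\smoo(\Dsc)$ if two conditions hold for almost every $\zt$. The level set $F^{-1}\{F(\zt)\}$ must be countable, and off this set $(z-\zt)(F(z)-F(\zt))$ must lie in a sector of angle less than $2\pi$ with vertex at $0$. In \cite{B11} he obtained polynomial convexity without countability, for H\"older functions satisfying a strengthened half-plane condition. Our first result needs neither countability nor regularity. We write $\Omega_F$ for the set of points of the open disc near which $F$ is constant.

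\begin{theorem}\label{T:apx}
Let $F\in\smoo(\Dsc)$. Suppose that, for almost every $\zt\in\Dsc$, the origin is not an interior point of the polynomial hull of
\[
\{(z-\zt)(F(z)-F(\zt)):z\in\Dsc\};
\]
this is the case if the latter set omits an open ray issuing from $0$. Then the graph of $F$ is polynomially convex, and
\[
[z,F]_{\Dsc}=\{f\in\smoo(\Dsc):f\text{ is holomorphic on }\Omega_F\}.
\]
\end{theorem}

Our main concern is the local problem at a {\bf CR singularity}, i.e. a point where a real surface in $\CC$ has a complex tangent. At a CR singularity of order $k\geq2$ we present the surface as
\begin{equation}\label{E:S}
\srf:\quad w=\Phi(z)=\Sigma(z)+G(z),\qquad \Sigma(z)=\sum_{j=0}^kC_jz^{k-j}\zbar^j=z^kP(\zbar/z).
\end{equation}
Here $P(\eta)=\sum C_j\eta^j$ is non-constant, $G$ is of class $\smoo^1$, $G(0)=0$, and $\nabla G=o(|z|^{k-1})$. (The proof in \cite{B06} uses $\nabla G=O(|z|^k)$. Some bound on $\nabla G$ is needed, or $\Phi$ could be constant on tiny discs accumulating at $0$.) Let $\Gamma_r(F)$ denote the graph of $F$ over $\Dsc(0;r)$, and put $\Gamma(F):=\Gamma_1(F)$ and $\ud:=\Dsc(0;1)$. We say that $\srf$ has {\bf property (P)} if, for all small $\eps>0$,
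\[
\Gamma_\eps(\Phi)\text{ is polynomially convex}\quad\text{and}\quad[z,\Phi]_{\Dsc(0;\eps)}=\smoo(\Dsc(0;\eps)).
\]

For $M>k/2$ with $C_M\neq0$, set
\[
\tau_M(z):=\sum_{j\geq1,\ j\neq M}\frac{C_j}{C_M}\Big(\frac{\zbar}{z}\Big)^{j-M},\qquad \|\tau_M\|:=\sup_{|z|=1}|\tau_M(z)|.
\]
Theorem 1.2 of \cite{B06} establishes property (P) under two hypotheses. One is the bound $\|\tau_M\|<T/(1+T)$, where $T=\tan(\pi/(2M-k))$. The other involves $\nabla\tau_M$, and by itself forces $\|\tau_M\|<(2M-k)/k$. The optimal form of that theorem is as follows.

\begin{theorem}\label{T:size}
Let $\srf$ be as in \eqref{E:S}, and let $C_M\neq0$ for some $M>k/2$. Let $J$ be the largest $j\geq1$ such that $j\neq M$ and $C_j\neq0$, with $J=0$ if there is none. If
\begin{equation}\label{E:size}
J\,\|\tau_M\|<M,
\end{equation}
then $\srf$ has property {\rm(P)}. Conversely, whenever $k/2<M\leq k$, $1\leq J\leq k$ and $J\neq M$, there is a $\smoo^\infty$ surface with $J\|\tau_M\|=M$ that is not locally polynomially convex at the origin.
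\end{theorem}

Thus the best bound for $\|\tau_M\|$ in terms of $k$ and $M$ is $M/k$ if $M<k$, and $k/(k-1)$ if $M=k$. It always exceeds $1/2$.
\smallskip

The singularity \eqref{E:S} is {\bf non-parabolic} if $P'$ has no zero on the unit circle, i.e. if the graph of $\Sigma$ is totally real away from the origin. The criteria for local polynomial convexity in \cite{B06,B12,GKM} all concern this case, and so does \eqref{E:size}. At a parabolic singularity, even a flat remainder $G$ can decide the answer. If the singularity of $\srf$ is isolated, some of the effect of $G$ is recorded by the {\bf index} $\Ind(\srf)$, the winding number of $\partial\Phi/\partial\zbar$ on small circles about $0$.

For $k=2$, index $-1$ implies local polynomial convexity. This is due to Forstneri\v{c} and Stout \cite{FS} at non-parabolic points and to J\"oricke \cite{J} at parabolic ones. In higher order, Wiegerinck \cite{Wi} showed that a negative index is not enough. The next two theorems identify the correct generalization. Let $d:=\deg P$, and let $N$ be the number of zeros of $P'$ in the {\em closed} unit disc, counted with multiplicity.

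\begin{theorem}\label{T:index}
Let $\srf$ be a $\smoo^\infty$ surface as in \eqref{E:S}, whose CR singularity at the origin is isolated. Then $k-1-2N\leq\Ind(\srf)\leq k-1$. Suppose that $\Ind(\srf)=k-1-2N$, as is always the case at a non-parabolic singularity, and that either
\begin{itemize}
\item[(a)] $d>k/2$ and $N=d-1$; or
\item[(b)] $\Gamma(\Sigma)$ is polynomially convex.
\end{itemize}
Then $\srf$ has property {\rm(P)}. In particular, $\srf$ has property {\rm(P)} whenever $\Ind(\srf)=1-k$.
\end{theorem}

\begin{theorem}\label{T:ex}
Let $k\geq4$, and let $\iota$ be an integer with $1-k<\iota\leq k-1$. There is a $\smoo^\infty$ surface having an isolated CR singularity of order $k$ and index $\iota$ at which it is not locally polynomially convex.
\end{theorem}

\noindent{\bf Remark.} Gorai, Karak and Mondal \cite{GKM}, continuing \cite{G}, proved that the surfaces $w=(z+t\zbar)^k+o(|z|^k)$ are locally polynomially convex for $t>1/\sin(\pi/k)$, and conjectured this for $t>1$. Since $P'$ vanishes only at $-1/t$, the conjectured convexity follows from Theorem \ref{T:index}(a) and Lemma \ref{L:stable} below. Theorem \ref{T:index} also covers smooth surfaces of index $1-k$ at the parabolic value $t=1$. We do not know whether Theorem \ref{T:ex} holds for $k=3$.

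\section{Some remarks on the methods of proof}\label{S:tools}

The proofs in \cite{FS,B06,GKM} pull $\srf$ back to a union of surfaces and apply Kallin's lemma. We argue instead at a point of the hull that is farthest from the line $z=0$. This section contains the three lemmas needed to do so.

Let $K\subset\CC$ and $X\subset\widehat K$ be compact. Write $bX$ for the union of $X\cap K$ and the boundary of $X$ relative to $\widehat K$. Rossi's local maximum principle \cite{R} says that a point of $\widehat K\setminus K$ lies in the hull of $\widehat K\cap\partial B$ for each small ball $B$ centered at it. It implies that
\begin{equation}\label{E:max}
\max\nolimits_X|f|=\max\nolimits_{bX}|f|\qquad\text{for all $f$ holomorphic near $X$.}
\end{equation}
Indeed, if not, then for small $\eps>0$ the maximum of $|f(x)|^2+\eps|x|^2$ over $X$ is attained at some $x_0\notin bX$. The modulus of $\exp(f(x)\overline{f(x_0)}+\eps\langle x,x_0\rangle)$ then has a strict maximum over $X$ at $x_0$, contrary to Rossi's principle.

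Put $H(s_0):=\{s\in\cplx:\er s>0,\ |s|<s_0\}$. Part (1) of the next lemma is a form of Oka's continuity principle.

\begin{lemma}\label{L:oka}
Let $X$ be as above, and let all functions below be holomorphic near $X$.
\begin{enumerate}
\item Let $\{f_s\}$ be a family, continuous in $\smoo(X)$ and with connected parameter space, no member of which vanishes on $bX$. If one member has no zeros on $X$, then no member has.
\item Let $W$ have no zeros on $bX\setminus\{q\}$, where $q\in\CC$. If $W+s$ has no zeros on $X$ for every $s\in H(s_0)$, then $W$ has no zeros on $X\setminus\{q\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set of $s$ for which $f_s$ has no zeros on $X$ is open. It is also closed, because for such $s$ we have $\min_X|f_s|=\min_{bX}|f_s|$ by \eqref{E:max}.

(2) For $0<s<s_0/2$ we have $|W+s|\geq s$ on $X$. If $L$ is a complex affine function with $L(q)=0$, then $sL/(W+s)\to0$ as $s\to0^+$, uniformly on $bX$ and hence on $X$. So every such $L$ vanishes at each zero of $W$ in $X$.
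\end{proof}

By a theorem of Wermer \cite{W65}, if $F$ is $\smoo^1$ near $\Dsc$, its graph over $\Dsc$ is polynomially convex, and $\partial F/\partial\zbar$ vanishes at only one point, then $[z,F]_{\Dsc}=\smoo(\Dsc)$. At an isolated CR singularity, therefore, property (P) can fail only through a lack of polynomial convexity.

\begin{lemma}\label{L:outer}
Suppose that the CR singularity of $\srf$ is isolated and that {\rm(P)} fails. Then there are $\zt_n\to0$, $\zt_n\neq0$, such that, with $F_n(z):=\zt_n^{-k}\Phi(\zt_nz)$ and $K_n:=\Gamma(F_n)$,
\begin{equation}\label{E:outer}
\pt_n:=(1,F_n(1))\ \text{lies in the closure of}\ \widehat K_n\setminus K_n.
\end{equation}
\end{lemma}

\begin{proof}
There are arbitrarily small $r$ for which $K=\Gamma_r(\Phi)$ is not polynomially convex. Let $X$ be the closure of $\widehat K\setminus K$, so that $bX\subset K$. By \eqref{E:max}, $|z|$ attains its maximum over $X$ at some point $(\zt,\Phi(\zt))$, and $X$ lies in the hull of $bX\subset\Gamma_{|\zt|}(\Phi)$. In particular $\zt\neq0$. Now apply the map $(z,w)\mapsto(z/\zt,w/\zt^k)$.
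\end{proof}

Replacing $\Phi(z)$ by $e^{-ik\alpha}\Phi(e^{i\alpha}z)$ affects none of our hypotheses. Passing to a subsequence, we may and shall assume that $\zt_n=r_ne^{i\tht_n}$ with $\tht_n\to0$. Then $F_n\to\Sigma$ in $\smoo^1$ on compact sets, and in $\smoo^\infty$ if $\Phi$ is $\smoo^\infty$. A polynomially convex set has a basis of polynomially convex neighbourhoods, so
\begin{equation}\label{E:usc}
\Gamma(\Sigma)\text{ polynomially convex}\ \Longrightarrow\ \max\nolimits_{\widehat K_n}|w-\Sigma(z)|\to0.
\end{equation}

The last lemma is a variant of the Grace--Heawood theorem.

\begin{lemma}\label{L:grace}
Let $q\not\equiv0$ be a polynomial of degree less than $\nu$ with no zeros in $\{\er v>0\}$. If $\mu\neq0$ and $|\arg\mu|<\pi/\nu$, then $\int_0^\mu q(v)\,dv\neq0$.
\end{lemma}

\begin{proof}
We may assume $n:=\deg q\geq1$. If the integral vanishes, then $q$ is apolar to $v^{n+1}-(v-\mu)^{n+1}$. The zeros of this polynomial are $\frac\mu2\big(1+i\cot\frac{\pi l}{n+1}\big)$, $1\leq l\leq n$, and they lie in $\{\er v>0\}$. By Grace's theorem \cite[\S15]{Mar}, a half-plane containing all the zeros of one of two apolar polynomials contains a zero of the other. This is a contradiction.
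\end{proof}

\section{The proof of Theorem \ref{T:apx}}

We use the Cauchy-transform argument of \cite{Bi59,W64,B06}, after first removing from an annihilating measure its mass on the level sets of $F$.

Let $A:=[z,F]_{\Dsc}$, and let $B\supset A$ be the algebra of continuous functions on $\Dsc$ that are holomorphic on $\Omega_F$. Let $E$ be the set of $\zt$ at which the hypothesis holds, and put $W_\zt(z):=(z-\zt)(F(z)-F(\zt))$.

Every level set $L=F^{-1}\{c\}$ has connected complement. For if $V$ were a bounded component of $\cplx\setminus L$, we could pick $\zt\in V\cap E$. Then $W_\zt(\partial V)$ would be the boundary of the bounded neighbourhood $(c-F(\zt))(V-\zt)$ of $0$, contrary to $\zt\in E$. By Mergelyan's theorem, each $f\in B$ is thus a uniform limit on $L$ of polynomials in $z$.

Let $\zt\in E$. The origin is a boundary point of the hull $Z$ of $W_\zt(\Dsc)$. Every boundary point of a compact plane set with connected complement is a peak point for the uniform closure of the polynomials on that set \cite{Gam}. So there are polynomials $p_n$ with $p_n(0)=1$, $|p_n|\leq2$ on $Z$, and $p_n\to0$ on $Z\setminus\{0\}$. The functions $p_n(W_\zt)\in A$ converge boundedly to the indicator function of $L_\zt:=F^{-1}\{F(\zt)\}$.

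Let $\mu$ be a measure annihilating $A$. By the last two paragraphs, for $\zt\in E$ the measure $\mu|_{L_\zt}$ annihilates $A$, and hence $B$. Only countably many distinct sets $L_\zt$ carry mass. Subtracting the corresponding restrictions from $\mu$ leaves a measure $\nu$ that annihilates $A$ and satisfies $|\nu|(L_\zt)=0$ for all $\zt\in E$.

For $\zt\in E$, the functions $(1-p_n(W_\zt))/(z-\zt)$ are polynomials in $z$ and $F$. They are bounded by $3/|z-\zt|$ and tend to $1/(z-\zt)$ off $L_\zt$. Since $\int|z-\zt|^{-1}d|\nu|(z)<\infty$ for almost every $\zt$, dominated convergence gives $\int(z-\zt)^{-1}d\nu(z)=0$ for almost every $\zt\in\Dsc$. This also holds for $\zt\notin\Dsc$. A measure whose Cauchy transform vanishes almost everywhere is zero, so $\nu=0$. Hence $\mu$ annihilates $B$, and $A=B$.

Finally, the maximal ideal space of $B$ is $\Dsc$, by a theorem of Arens \cite{A}. That of $A$ is the hull of the graph of $F$, so the graph is polynomially convex.\qed

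\section{The proof of Theorem \ref{T:size}}

One case of this proof uses Theorem \ref{T:index}, whose proof in \S\ref{S:index} is independent of this section. We first dispose of the remainder $G$.

\begin{lemma}\label{L:stable}
If the singularity \eqref{E:S} is non-parabolic and $\Gamma(\Sigma)$ is polynomially convex, then $\srf$ has property {\rm(P)}.
\end{lemma}

\begin{proof}
The singularity is isolated, since $\Phi_{\zbar}=z^{k-1}(P'(\zbar/z)+o(1))$. Suppose that (P) fails, and apply Lemma \ref{L:outer}. Let $a:=\Sigma_{\zbar}(1)\neq0$ and $b:=\Sigma_z(1)$. There is a $\delta>0$ such that, for large $n$ and $z,\zt\in\Dsc(1;\delta)$,
\[
|F_n(z)-F_n(\zt)-b(z-\zt)-a(\zbar-\overline\zt)|\leq\tfrac12|a||z-\zt|.
\]
Let $X:=\widehat K_n\cap\{|z-1|\leq\delta\}$. For $|\zt-1|\leq\delta/2$, consider Wermer's function
\[
W_\zt(z,w):=a^{-1}(z-\zt)\{w-F_n(\zt)-b(z-\zt)\}.
\]
Then $\er W_\zt\geq\frac12|z-\zt|^2$ on $X\cap K_n$. By \eqref{E:usc}, if $n$ is large then $\er W_\zt>0$ on $X\cap\{|z-1|=\delta\}$ for all these $\zt$. Applying \eqref{E:max} to $e^{-W_\zt}$, we get $\er W_\zt\geq0$ on $X$. By Lemma \ref{L:oka}(2), $W_\zt$ can vanish on $X$ only at $(\zt,F_n(\zt))$. But it vanishes on the line $z=\zt$. So $\widehat K_n=K_n$ near $\pt_n$, contradicting \eqref{E:outer}.
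\end{proof}

\noindent{\bf The proof of Theorem \ref{T:size}.} After an automorphism of $\CC$, we have $C_0=0$ and $C_M=1$. Then $P(\eta)=\eta^M+Q(\eta)$, where $\deg Q\leq J$ and $\max_{|\eta|=1}|Q|=\|\tau_M\|$. We use the following refinement of Bernstein's inequality \cite{Mal}, valid for all polynomials of degree at most $J$:
\[
|\eta Q'(\eta)|+|JQ(\eta)-\eta Q'(\eta)|\leq J\max_{|\xi|=1}|Q(\xi)|\qquad(|\eta|=1).
\]
For $|\eta|=1$, put $a:=\eta^{1-M}Q'$ and $b:=\eta^{-M}(JQ-\eta Q')$. By \eqref{E:size},
\begin{equation}\label{E:ab}
|a|+|b|<M,\qquad \eta^{1-M}P'=M+a,\qquad J\eta^{-M}P=(M+a)+(J-M)+b.
\end{equation}
So the singularity is non-parabolic, and $N=M-1$ by Rouch\'e's theorem. By Lemma \ref{L:stable}, it suffices to show that $\Gamma(\Sigma)$ is polynomially convex.
\smallskip

\noindent{\bf Case 1:} $J<M$. Here $d=M$, so Theorem \ref{T:index}(a) applies to the surface $w=\Sigma(z)$. By homogeneity, $\Gamma(\Sigma)$ is polynomially convex.
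\smallskip

\noindent{\bf Case 2:} $J>M$. Here $\|\tau_M\|<1$. By \eqref{E:ab}, on the unit circle
\[
J\er\big(P\,\overline{\eta P'}\big)\geq|M+a|\,(|M+a|-|b|)+(J-M)\er(M+a)>0.
\]
Writing $\eta=e^{-2i\tht}$, we can therefore choose $\nu\in(0,2M)$ such that
\begin{equation}\label{E:arg}
\frac{d}{d\tht}\arg(1+\tau_M(e^{i\tht}))=2M-2\er\frac{\eta P'(\eta)}{P(\eta)}<\nu\qquad\text{for all }\tht.
\end{equation}
The function $W:=z^{2M-k}\Sigma=|z|^{2M}(1+\tau_M)$ has positive real part for $z\neq0$. Using the principal branch, define $h:=W^{1/\nu}/z$ and $h(0):=0$. This function is continuous, odd, and positively homogeneous of degree $2M/\nu-1>0$. For $s>0$, both $W^{1/\nu}$ and $(W+s)^{-1}$ are uniform limits on $\ud$ of polynomials in $W$. Moreover,
\[
\frac{W^{1/\nu}z^{2M-k-1}\Sigma}{W+s}=h\,\frac{W}{W+s}\longrightarrow h\quad\text{uniformly on $\ud$ as }s\to0^+.
\]
Hence $h\in[z,\Sigma]_{\ud}$.

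By \eqref{E:arg}, $\arg h(e^{i\tht})$ is strictly decreasing, and it decreases by exactly $\pi$ when $\tht$ increases by $\pi$. Fix $\zt\neq0$. If $z/\zt$ is not real, it follows that $z/\zt-1$ and $h(z)/h(\zt)-1$ have non-zero imaginary parts of opposite signs. If $z/\zt$ is real, these two numbers are real and have the same sign. In neither case is their product a negative number. So $(z-\zt)(h(z)-h(\zt))$ omits a ray. As $\Omega_h=\emptyset$, Theorem \ref{T:apx} gives $[z,h]_{\ud}=\smoo(\ud)$. Thus $[z,\Sigma]_{\ud}=\smoo(\ud)$, and $\Gamma(\Sigma)$ is polynomially convex.
\smallskip

For the converse, take
\[
P(\eta)=\eta^M-\frac MJ\eta^J,\qquad G(z)=z^ke^{-1/|z|}\sin(1/|z|).
\]
Then $J\|\tau_M\|=M$, $P'(1)=0$ and $P''(1)=M(M-J)$. Near the positive real axis, use the holomorphic coordinates $x+iy=\log z$ and $u=w/z^k$. The surface becomes
\[
u=P(1)+2M(J-M)y^2+\beta(x)+O(y^3),\qquad \beta(\log r):=e^{-1/r}\sin(1/r).
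\]
The function $\beta$ has non-degenerate maxima and minima at points tending to $-\infty$. At those critical points $x_0$ where $\beta''$ has the sign of $J-M$, the quadratic part of $u$ at $(x_0,0)$ is real and definite. These points are elliptic CR singularities, and they accumulate at the origin. By Bishop's theorem \cite{Bi65}, every neighbourhood of an elliptic point contains analytic discs that have boundary in $\srf$ but are not contained in $\srf$.\qed

\section{The proof of Theorem \ref{T:index}}\label{S:index}

\noindent{\bf Step I:} {\em We compute the index.}
\smallskip

The function $\chi(r,\tht):=(re^{i\tht})^{1-k}\Phi_{\zbar}(re^{i\tht})$ extends smoothly across $r=0$, with $\chi(0,\tht)=P'(e^{-2i\tht})$. Let $\tht_0$ be a zero of $\chi(0,\cdot)$ of order $m$. By the Malgrange preparation theorem \cite[Theorem 7.5.5]{H}, near $(0,\tht_0)$ we have
\begin{equation}\label{E:prep}
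\chi(r,\tht)=U(r,\tht)\,\Pi(r,\tht).
\end{equation}
Here $U$ is smooth and non-vanishing, $\Pi$ is a monic polynomial in $\tht$ whose coefficients are smooth in $r$, and $\Pi(0,\tht)=(\tht-\tht_0)^m$. Since the singularity is isolated, $\Pi(r,\cdot)$ has no real zeros for small $r>0$. Let $m^+$ be the number of its zeros in the upper half-plane.

Across a small fixed interval about $\tht_0$, the argument of $\Pi(r,\cdot)$ changes by $\pi(2m^+-m)+o(1)$ as $r\to0^+$. Also, the derivative of $\arg U(0,\cdot)$ is $\mi(\chi_\tht/\chi)(0,\cdot)$. Summing over the zeros $\tht_0$ modulo $2\pi$, we obtain
\[
2\pi(\Ind(\srf)-k+1)=\int_0^{2\pi}\mi\frac{\chi_\tht}{\chi}(0,\tht)\,d\tht+\pi\sum(2m^+-m).
\]
A zero of $P'$ contributes $-4\pi$, $-2\pi$ or $0$ to the integral according as it lies inside, on or outside the unit circle. A zero on the circle also contributes $2$ to $\sum m$. Hence
\[
\Ind(\srf)=k-1-2N+\sum m^+,\qquad 0\leq\sum m^+\leq2N.
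\]
This proves the assertions about the value of the index. Since $N\leq d-1\leq k-1$, it also shows that index $1-k$ falls under case (a).

From now on, we assume that $\Ind(\srf)=k-1-2N$, so that every $m^+$ is zero, and that (a) or (b) holds. We suppose that (P) fails, and take $F_n$, $K_n$, $\pt_n$ from \S\ref{S:tools}.
\smallskip

\noindent{\bf Step II:} {\em We complexify $F_n$ at $z=1$ and find a zero-free region.}
\smallskip

Let $T_n(z,\xi)$ be the holomorphic polynomial such that $T_n(z,\zbar)$ is the Taylor polynomial of degree $2k$ of $F_n$ at $z=1$. Then $T_n\to T$, where $T(z,\xi):=z^kP(\xi/z)$, and
\begin{equation}\label{E:taylor}
|F_n(z)-T_n(z,\zbar)|\leq o(1)\,|z-1|^{2k+1}\qquad(|z|\leq2).
\end{equation}
Use \eqref{E:prep} at $\tht_0=0$, taking $m=0$ and $\Pi=1$ if $P'(1)\neq0$. Note that $m\leq k-1$. For small real $x,y$,
\[
(F_n)_{\zbar}(e^{x+iy})=U_n(x,y)\,\Pi_n(x,y),\qquad \Pi_n(x,y):=\Pi(r_ne^x,\tht_n+y),
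\]
where $U_n$ converges in $\smoo^\infty$ and $U_n(0,0)\to U_*\neq0$. The polynomial $\Pi_n(x,\cdot)$ is monic, its lower coefficients tend to $0$ in $\smoo^\infty[-1,1]$, and its zeros lie in $\{\mi y\leq0\}$.

Let $\widetilde U_n$ be the Taylor polynomial of degree $2k$ of $U_n$ at the origin. Let $\widetilde\Pi_n$ be obtained from $\Pi_n$ by replacing each coefficient by its Taylor polynomial of degree $2k$ at $x=0$. For small {\em complex} $x,y$ we have, uniformly in $n$,
\begin{equation}\label{E:fact}
\frac{\partial T_n}{\partial\xi}(e^{x+iy},e^{x-iy})=\widetilde U_n(x,y)\,\widetilde\Pi_n(x,y)+O\big((|x|+|y|)^{2k}\big).
\end{equation}
Indeed, the two entire functions being compared are locally bounded independently of $n$, and have the same derivatives of order less than $2k$ at the origin.

We claim that there are $\eps_n\to0$ such that
\begin{equation}\label{E:free}
\widetilde\Pi_n(x,y)=0,\ |x|\leq1\ \Longrightarrow\ \mi y\leq\eps_n(|x|^2+2|\mi x|).
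\end{equation}
Estimates of this kind are familiar from the theory of hyperbolic polynomials. We may assume $m\geq1$. The function $u_n(x):=\max\{\mi y:\widetilde\Pi_n(x,y)=0\}$ is continuous and subharmonic, and the zeros $y$ tend to $0$ uniformly for $|x|\leq1$. If $x$ is real and $y$ is such a zero with $\mi y>0$, then
\[
(\mi y)^m\leq|\Pi_n(x,y)|=|(\Pi_n-\widetilde\Pi_n)(x,y)|\leq o(1)|x|^{2k+1}.
\]
So, for suitable $\eps_n\to0$, we have $u_n\leq\eps_nx^2$ on $[-1,1]$ and $u_n\leq\eps_n$ on the unit circle. On the upper and on the lower half-disc, the function $\eps_n(\er(x^2)+2|\mi x|)$ is harmonic and majorizes $u_n$ on the boundary. This proves \eqref{E:free}.
\smallskip

\noindent{\bf Step III:} {\em We show that moving $\xi$ outwards from $\zbar$ leads off the surface.}
\smallskip

For $\kappa>0$ define
\begin{gather*}
\Lambda_\kappa:=\{(z,\lambda):0<|z|\leq1,\ \lambda\neq0,\ |\arg\lambda|\leq\pi/(4k),\ |\lambda|\geq\kappa|z-1|^2\},\\
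\Delta_n(z,\lambda):=T_n(z,\zbar+\lambda/z)-F_n(z),\qquad \Delta(z,\lambda):=T(z,\zbar+\lambda/z)-\Sigma(z).
\end{gather*}
We claim that there is a $\lambda_0=\lambda_0(\kappa)>0$ such that, for large $n$,
\begin{equation}\label{E:nonzero}
\Delta_n\text{ and }\Delta\text{ have no zeros on }\Lambda_\kappa\cap\{|\lambda|\leq\lambda_0\}.
\end{equation}
It is enough to treat $\Delta_n$, because the argument also applies to the constant sequence $F_n=\Sigma$, with $\Pi_n=y^m$.

If the claim fails, then along a subsequence $\Delta_n(z_n,\lambda_n)=0$, where $(z_n,\lambda_n)\in\Lambda_\kappa$ and $\lambda_n\to0$. Then $z_n\to1$. Write
\[
z_n=e^{x_n+iy_n},\qquad \log(1+\lambda_n/|z_n|^2)=2\ell_n\mu_n,\qquad \ell_n>0,\quad|\mu_n|=1.
\]
We have $\ell_n\to0$ and $x_n^2+y_n^2=O(\ell_n)$. We may assume that $\mu_n\to\mu$, where $|\arg\mu|\leq\pi/(4k)$. On the complex line $x=x_n+\ell_nv$, $y=y_n+i\ell_nv$ we have $e^{x+iy}=z_n$, while $e^{x-iy}=\zbar_ne^{2\ell_nv}$ runs from $\zbar_n$ to $\zbar_n+\lambda_n/z_n$ as $v$ runs from $0$ to $\mu_n$. Write
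\[
\widetilde\Pi_n(x_n+\ell_nv,\,y_n+i\ell_nv)=A_nq_n(v),
\]
where $A_n$ is the largest modulus of a coefficient of the left-hand side as a polynomial in $v$. Since $\widetilde\Pi_n\to y^m$, the coefficient of $v^m$ is $\ell_n^m(i^m+o(1))$. Thus $A_n\geq\frac12\ell_n^{k-1}$ for large $n$.

As $\deg q_n<3k$, we may assume that $q_n\to q\not\equiv0$. By \eqref{E:free}, the zeros of $q_n$ in any fixed bounded set satisfy $\er v\leq O(\eps_n)$. By Hurwitz's theorem, $q$ has no zeros in $\{\er v>0\}$. Integrating \eqref{E:fact} along the line and using \eqref{E:taylor}, we get
\[
0=\Delta_n(z_n,\lambda_n)=2\ell_nA_n\Big(U_*\int_0^\mu q(v)\,dv+o(1)\Big)+O(\ell_n^{k+1/2}).
\]
Since $2\ell_nA_n\geq\ell_n^k$, the integral vanishes. This contradicts Lemma \ref{L:grace} and proves \eqref{E:nonzero}.

In case (a), $\Delta$ has no zeros on all of $\Lambda_\kappa$. Indeed, with $\eta=\zbar/z$,
\[
\Delta(z,\lambda)=z^k\eta\int_0^{\lambda/|z|^2}P'(\eta(1+v))\,dv.
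\]
The zeros of the integrand satisfy $|1+v|\leq1$, so Lemma \ref{L:grace} applies.
\smallskip

\noindent{\bf Step IV:} {\em We construct complex curves that approach $\pt_n$ without meeting the hull.}
\smallskip

For $t\geq0$ and $0<\kappa<1$, set
\begin{align*}
\sigma_t(z)&:=\{1+t+\kappa(2-z-1/z)\}/z,\\
\lambda(z,t)&:=z\sigma_t(z)-|z|^2=t+\kappa|1-z|^2+(1-|z|^2)(1+\kappa-\kappa/z),\\
f_{n,t}(z,w)&:=T_n(z,\sigma_t(z))-w.
\end{align*}
The function $f_{n,t}$ is holomorphic for $z\neq0$, and equals $\Delta_n(z,\lambda(z,t))$ on $K_n$. Given $\delta>0$, for all small $\kappa$ we have
\begin{equation}\label{E:in}
(z,\lambda(z,t))\in\Lambda_\kappa\qquad\text{if }\delta\leq|z|\leq1,\ t\geq0,\ (z,t)\neq(1,0).
\end{equation}
We shall choose $\kappa$, a number $t_0>0$, and a compact neighbourhood $Z$ of $1$ in $\ud\setminus\{0\}$ such that, for large $n$, the set $X:=\widehat K_n\cap\{z\in Z\}$ satisfies:
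\begin{itemize}
\item[(i)] for $0\leq t\leq t_0$, $f_{n,t}$ has no zeros on $bX$, except for $\pt_n$ when $t=0$;
\item[(ii)] $f_{n,t_0}$ has no zeros on $X$.
\end{itemize}

In case (a), fix $R$ such that $|w|\leq R$ on every $\widehat K_n$. When $(1+t)/|z|^2$ is large,
\[
|T(z,(1+t)/z)|\geq\tfrac12|C_d|(1+t)^d|z|^{k-2d}.
\]
Since $2d>k$, we can choose $\delta\in(0,1)$ and $t_0$ so that the left-hand side exceeds $R+1$ on the set
\[
\{|z|=\delta,\ 0\leq t\leq t_0\}\cup\{\delta\leq|z|\leq1,\ t=t_0\}.
\]
Fix $\kappa$ so small that \eqref{E:in} holds and that $|T_n(z,\sigma_t(z))|>R$ on this set for large $n$. Take $Z:=\{\delta\leq|z|\leq1\}$. This gives (ii), and (i) over $|z|=\delta$. On $X\cap K_n$, property (i) follows from \eqref{E:nonzero} where $|\lambda(z,t)|\leq\lambda_0$. On the compact set where $|\lambda(z,t)|\geq\lambda_0$, it follows from the uniform convergence of $\Delta_n$ to the zero-free function $\Delta$.

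In case (b), fix $\kappa$ so that \eqref{E:in} holds with $\delta=1/2$. Take $Z:=\ud\cap\Dsc(1;\rho)$, with $\rho\leq1/2$ and $t_0$ so small that $|\lambda(z,t)|\leq\lambda_0$ on $Z\times[0,t_0]$. Then \eqref{E:nonzero} gives (i) on $X\cap K_n$. It also shows that $\Delta(z,\lambda(z,t))$ is bounded away from $0$ where $|z-1|=\rho$ or $t=t_0$. By \eqref{E:usc}, the maximum of $|f_{n,t}-\Delta(z,\lambda(z,t))|$ over $X\times[0,t_0]$ tends to $0$. This gives (ii) and the rest of (i).
\smallskip

\noindent{\bf Step V:} {\em We show that the hull is trivial near $\pt_n$.}
\smallskip

The idea of multiplying two functions that induce opposite orientations on the surface, and then using Oka's principle, goes back to Duval \cite{D}.

Fix a large $n$ and drop it from the notation. Since the singularity is isolated, $a:=F_{\zbar}(1)\neq0$. Put $g_t:=f_t/a$. As $(z,t)\to(1,0)$,
\begin{equation}\label{E:gt}
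g_t(z,F(z))=(1+o(1))\lambda(z,t)+O(|z-1|^{2k+1}).
\end{equation}
Note that $|1-z|^2+1-|z|^2=2\er(1-z)$. So there are a $t_1\in(0,t_0]$ and a neighbourhood $V$ of $\pt$, with $bX\cap V=K\cap V$, such that
\[
\er g_t\geq t/2+\kappa\er(1-z)\qquad\text{on }K\cap V,\quad0\leq t\leq t_1.
\]
By (i), these functions are uniformly bounded away from $0$ on $bX\setminus V$. Hence, if $\beta\in(0,\kappa)$ and $s_1>0$ are small, none of the functions
\[
g_t+\beta'(z-1)+s\qquad\big(0\leq t\leq t_1,\ \ 0\leq\beta'\leq\beta,\ \ s\in H(s_1)\cup\{0\},\ \ (t,s)\neq(0,0)\big)
\]
vanishes on $bX$. By (i), (ii) and Lemma \ref{L:oka}(1), $g_{t_1}$ has no zeros on $X$. By the same lemma, no member of this connected family has. Put $g:=g_0+\beta(z-1)$. Then $g$ vanishes on $bX$ only at $\pt$, and
\begin{equation}\label{E:g}
g+s\text{ has no zeros on }X\text{ for }s\in H(s_1).
\end{equation}

For $\zt$ near $1$, on either side of the unit circle, define
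\[
\gamma(\zt):=g(\zt,F(\zt)),\qquad W_\zt(z,w):=(\zt-z)\{g(z,w)-\gamma(\zt)\}.
\]
By \eqref{E:gt}, $\gamma(1)=0$ and the differential of $\gamma$ at $1$ is $v\mapsto-\overline v-(1-\beta)v$. Thus, as $z,\zt\to1$,
\[
W_\zt(z,F(z))=|z-\zt|^2+(1-\beta)(z-\zt)^2+o(|z-\zt|^2),
\]
and the real part is at least $\frac\beta2|z-\zt|^2$ for $z,\zt$ near $1$. On the part of $bX$ away from $\pt$, the function $W_1=(1-z)g$ is bounded away from $0$. Hence there are a disc $V'$ about $1$ and an $s_2>0$ such that, for $\zt\in V'$ and $s\in H(s_2)$, the function $W_\zt+s$ has no zeros on $bX$, while $W_\zt$ can vanish on $bX$ only at $(\zt,F(\zt))$.

For real $\zt>1$ close to $1$, we have $-\gamma(\zt)\in H(s_1)$. By \eqref{E:g}, and because $|z|\leq1$ on $X$, this $W_\zt$ has no zeros on $X$. The same is then true of $W_\zt+s$ for small $s$. By Lemma \ref{L:oka}(1), $W_\zt+s$ has no zeros on $X$ for any $(\zt,s)\in V'\times H(s_2)$. By Lemma \ref{L:oka}(2), for $\zt\in V'$ the line $z=\zt$ meets $X$ at most in $(\zt,F(\zt))$. So $\widehat K=K$ near $\pt$, which contradicts \eqref{E:outer}.\qed

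\section{The proof of Theorem \ref{T:ex}}

For $\iota=k-1$, take $\Phi=z^{k-1}\zbar$, whose graph bounds the discs $\{w=r^2z^{k-2},\ |z|\leq r\}$. For the other indices we construct a function $\Phi$ that vanishes on a sequence of closed curves shrinking to $0$. Totally real graphs that bound analytic discs go back to Wermer \cite{HW}; see also Forstneri\v{c} \cite{F}. Our task is to fit them into a singularity of prescribed order and index.
\smallskip

\noindent{\bf Step I:} {\em We construct a periodic family of polynomials.}
\smallskip

Let $a(t):=6(1-t^2)$. For $t$ near $[-1,1]$, put
\[
\phi(t,Y):=(Y^2-a(t))\big((Y-2t)^2-1\big).
\]
For $|t|\leq1$, the zeros of $\phi(t,\cdot)$ are real and of multiplicity at most $2$. So it has three distinct real critical points $c_1<c_2<c_3$. Real monic quartics with this property are parametrized by their critical points and constant term, which range over a convex set. We can thus extend $\phi$ to a smooth family of such quartics with period $4$ in $t$.

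We claim that there are smooth, real, $4$-periodic functions $\gamma(t)$ and $\psi(t,Y)$ with the following properties. The function $\psi$ is a polynomial of degree at most $3$ in $Y$, divisible by $Y^2-a(t)$ when $|t|\leq1$. Moreover,
\[
\Theta:=\psi_Y-\phi_t-\gamma\,(4\phi-Y\phi_Y)
\]
satisfies, for all $t$,
\begin{equation}\label{E:signs}
\Theta(t,c_1)<0,\qquad\Theta(t,c_3)>0,\qquad\Theta(t,c_2)\text{ has a prescribed non-zero sign}.
\end{equation}
These conditions are convex in $(\gamma,\psi)$, so by a partition of unity it suffices to meet them locally. Near points of $[-1,1]$ we take $\psi=(Y^2-a(t))(\alpha Y+\beta)$ with $\alpha,\beta,\gamma$ constant. As \eqref{E:signs} is an open condition, we need only consider one $t$ at a time.

Let $|t|<1$. We show that the linear map sending $(\alpha,\beta,\gamma)$ to the values of $\psi_Y-4\gamma\phi$ at $c_1,c_2,c_3$ is injective, and hence onto. If these values vanish, then $\psi_Y-4\gamma\phi=(e-\gamma Y)\phi_Y$ for some constant $e$. Integration over $[-\sqrt a,\sqrt a]$ gives $5\gamma\int\phi\,dY=0$. But
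\[
\int_{-\sqrt a}^{\sqrt a}\phi\,dY=-\tfrac4{15}a^{3/2}(1+14t^2)\neq0.
\]
So $\gamma=0$. Comparing degrees, we get $e=0$, and then $\psi=0$.

At $t=1$ we have $c_1=0$, and at $t=-1$ we have $c_3=0$. In both cases $\Theta(t,0)=-36t$, which has the required sign. At the two other critical points, $\psi_Y=3\alpha Y^2+2\beta Y$ can take arbitrary values.

For $t\notin[-1,1]+4\mathbb Z$, the three values $\psi_Y(t,c_j)$ are unconstrained. This proves the claim. It also shows that we may add to $\gamma$ a periodic bump function supported in this last set, and correct $\psi$ so as to preserve \eqref{E:signs}. We therefore assume that $\gamma$ has positive mean.
\smallskip

\noindent{\bf Step II:} {\em We construct singularities of order $4$.}
\smallskip

Write $z=x+iy$. Fix $\nu\in\{0,1,2,3\}$ and a quartic $\phi_-$ with $\phi_-'(Y)=4(Y-i)^{3-\nu}(Y+i)^\nu$. For $x>0$ put $t:=-1/x$ and $\delta:=\exp\int_0^t\gamma$. For $x<0$ put $\delta:=e^{1/x}$. In both cases let $Y:=y/\delta$ and $\eps:=\delta/x^2$. Define
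\[
f(z):=\begin{cases}\delta^4\{\phi(t,Y)+i\eps\psi(t,Y)\},&x>0,\\ y^4,&x=0,\\ \delta^4\phi_-(Y),&x<0.\end{cases}
\]
Since $\delta$ decays exponentially in $1/|x|$, we have $f=y^4+\sum_{j\leq3}a_j(x)y^j$, where the $a_j$ are smooth and flat at $0$. Differentiation gives
\[
E:=-2if_{\zbar}=f_y-if_x=\begin{cases}\delta^3\{\phi_Y+i\eps\Theta+O(\eps^2)\},&x>0,\\ \delta^3\{\phi_-'+O(\eps)\},&x<0.\end{cases}
\]
The error terms are polynomials of degree at most $3$ in $Y$, with coefficients of the indicated size.

For small $x>0$, the zeros of the cubic $E$ are
\[
Y=c_j-i\eps\,\Theta(t,c_j)/\phi_{YY}(t,c_j)+O(\eps^2),\qquad j=1,2,3.
\]
By \eqref{E:signs} and periodicity, their distance from the real axis is comparable to $\eps$. The first lies in the upper half-plane, the third in the lower, and the second in whichever we choose. Let $\nu'\in\{1,2\}$ be the number in the upper half-plane. For small $x<0$, there are $\nu$ zeros near $-i$ and $3-\nu$ near $i$.

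Hence $E\neq0$ for small $z\neq0$. More precisely, for some $c>0$ we have $|E|\geq c\,\eps\delta^3$ when $|Y|$ is bounded, and $|E|\geq c|y|^3$ when $|Y|$ is large. Since $f=O(\delta^4+y^4)$, it follows that
\begin{equation}\label{E:ratio}
f/E=O(x^2+|y|).
\end{equation}
Traverse a small square centered at $0$ counterclockwise. Up to $o(1)$, the argument of $E$ changes by $\pi(2\nu'-3)$ on the right side, by $\pi(2\nu-3)$ on the left side, and by $0$ on the other two. So $f_{\zbar}$ has winding number $\nu+\nu'-3$, which can be any integer from $-2$ to $2$.
\smallskip

\noindent{\bf Step III:} {\em We raise the order.}
\smallskip

Let $j,l\geq0$ with $j+l=k-4$, and put $\Phi:=z^j\zbar^lf$. This has the form \eqref{E:S} with $\Sigma=z^j\zbar^ly^4$, and $\Phi_{\zbar}=z^j\zbar^l(f_{\zbar}+lf/\zbar)$. For $0\leq s\leq l$ and small $z\neq0$, we have $f_{\zbar}+sf/\zbar\neq0$. In a narrow double sector $|y|\leq\rho|x|$ this follows from \eqref{E:ratio}. Outside that sector it holds because the expression differs by a flat function from $y^3(2ix+(2+s)y)/\zbar$. So the singularity is isolated, and its index is $j-l+\nu+\nu'-3$. This takes every value from $2-k$ to $k-2$.

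Finally, $\Phi$ vanishes on the Jordan curves
\[
\{x>0:\ |t+4n|\leq1,\ Y^2=a(t+4n)\},\qquad n=1,2,\dots,
\]
which shrink to $0$. If $V_n$ is the interior of the $n$th curve, then $V_n\times\{0\}$ lies in the hull of $\partial V_n\times\{0\}\subset\srf$. It does not lie in $\srf$, since $\Phi_{\zbar}\neq0$ on $V_n$ for large $n$. So $\srf$ is not locally polynomially convex at the origin.\qed

\begin{thebibliography}{99}

\bibitem{A} R. Arens, {\em The maximal ideals of certain function algebras}, Pacific J. Math. {\bf 8} (1958), 641--648.

\bibitem{B06} G. Bharali, {\em Polynomial approximation, local polynomial convexity, and degenerate CR singularities}, J. Funct. Anal. {\bf 236} (2006); arXiv:math/0504307.

\bibitem{B11} G. Bharali, {\em Polynomial approximation, local polynomial convexity, and degenerate CR singularities -- II}, Internat. J. Math. {\bf 22} (2011); arXiv:1010.5205.

\bibitem{B12} G. Bharali, {\em The local polynomial hull near a degenerate CR singularity -- Bishop discs revisited}, Math. Z. {\bf 271} (2012); arXiv:0902.4215.

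\bibitem{Bi59} E. Bishop, {\em A minimal boundary for function algebras}, Pacific J. Math. {\bf 9} (1959), 629--642.

\bibitem{Bi65} E. Bishop, {\em Differentiable manifolds in complex Euclidean space}, Duke Math. J. {\bf 32} (1965), 1--21.

\bibitem{D} J. Duval, {\em Un exemple de disque polyn\^omialement convexe}, Math. Ann. {\bf 281} (1988), 583--588.

\bibitem{F} F. Forstneri\v{c}, {\em A smooth holomorphically convex disc in $\CC$ that is not locally polynomially convex}, Proc. Amer. Math. Soc. {\bf 116} (1992), 411--415.

\bibitem{FS} F. Forstneri\v{c} and E. L. Stout, {\em A new class of polynomially convex sets}, Ark. Mat. {\bf 29} (1991), 51--62.

\bibitem{Gam} T. W. Gamelin, {\em Uniform Algebras}, Prentice-Hall, 1969.

\bibitem{G} S. Gorai, {\em Certain real surfaces in $\CC$ with isolated singularities}, Ann. Inst. Fourier, to appear; arXiv:1909.04085.

\bibitem{GKM} S. Gorai, S. Karak and G. M. Mondal, {\em Certain real surfaces in $\CC$ with degenerated CR singularities}, arXiv:2607.17016.

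\bibitem{H} L. H\"ormander, {\em The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{HW} L. H\"ormander and J. Wermer, {\em Uniform approximation on compact sets in $\cplx^n$}, Math. Scand. {\bf 23} (1968), 5--21.

\bibitem{J} B. J\"oricke, {\em Local polynomial hulls of discs near isolated parabolic points}, Indiana Univ. Math. J. {\bf 46} (1997), 789--826.

\bibitem{Mal} M. A. Malik, {\em On the derivative of a polynomial}, J. London Math. Soc. (2) {\bf 1} (1969), 57--60.

\bibitem{Mar} M. Marden, {\em Geometry of Polynomials}, 2nd ed., Amer. Math. Soc., 1966.

\bibitem{R} H. Rossi, {\em The local maximum modulus principle}, Ann. of Math. {\bf 72} (1960), 1--11.

\bibitem{W64} J. Wermer, {\em Approximation on a disk}, Math. Ann. {\bf 155} (1964), 331--333.

\bibitem{W65} J. Wermer, {\em Polynomially convex disks}, Math. Ann. {\bf 158} (1965), 6--10.

\bibitem{Wi} J. Wiegerinck, {\em Local polynomially convex hulls at degenerated CR singularities of surfaces in $\CC$}, Indiana Univ. Math. J. {\bf 44} (1995), 897--915.

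\end{thebibliography}

\end{document}
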